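\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{chase}{Chase's Theorem}
\newtheorem{lemma}{Lemma}

\title{The Maximum Number of Triangles in a Graph of Given Ore-Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n=q(d+1)+r$ with $0\le r\le d$. We show that if the degrees of any two adjacent vertices of an $n$-vertex graph add up to at most $2d+1$, then the graph contains at most $q\binom{d+1}{t}+\binom{r}{t}$ cliques of size $t$, for every $t\ge3$. This strengthens Chase's theorem on graphs of maximum degree $d$, and the threshold $2d+1$ is best possible.
\end{abstract}

\section{Introduction}

Let $n$ and $d$ be positive integers, and write $n=q(d+1)+r$ with $0\le r\le d$. Gan, Loh, and Sudakov \cite{GLS} conjectured that no $n$-vertex graph of maximum degree at most $d$ has more cliques of a given size $t\ge3$ than $qK_{d+1}\sqcup K_r$. They proved this for $q=1$, settling a conjecture of Engbers and Galvin \cite{EG}, and reduced the general case to $t=3$. Cutler and Radcliffe \cite{CR} treated $d\le6$, and Chase \cite{Chase} completed the proof.

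\begin{chase}
If $G$ has $n$ vertices and $\Delta(G)\le d$, then the number of triangles in $G$ is at most $q\binom{d+1}{3}+\binom{r}{3}$.
\end{chase}

This theorem has since been developed in several directions. Chao and Dong \cite{CD} found a proof that handles all $t$ at once. Chakraborti and Chen \cite{CC} solved the problem with the number of edges prescribed in place of $n$. Chao, Dong, Shen, and Yang \cite{CDSY} obtained asymptotically sharp bounds in terms of an $\ell^p$-norm of the degree sequence, and Chen, Gong, Lu, Tu, and Yuan \cite{CGLTY} studied regular graphs. Another line of work keeps Chase's bound but forbids some other tree with $d+1$ edges instead of the star; see \cite{CT,Gerbner,ZP,ZY}.

We keep the bound and weaken the hypothesis. The \emph{Ore-degree} $\theta(G)$ is the maximum of $d(u)+d(v)$ over the edges $uv$ of $G$ (and $0$ if there are none). Kierstead and Kostochka \cite{KK} showed that the condition $\Delta(G)\le d$ in the Hajnal--Szemer\'edi theorem can be relaxed to $\theta(G)\le2d+1$. We prove that the same is true of Chase's theorem, for all $n$ and $d$.

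\begin{theorem}\label{thm:main}
If $G$ has $n$ vertices and $\theta(G)\le 2d+1$, then the number of triangles in $G$ is at most $q\binom{d+1}{3}+\binom{r}{3}$.
\end{theorem}

The graph $qK_{d+1}\sqcup K_r$ has Ore-degree at most $2d$, so Theorem \ref{thm:main} gives the exact maximum under every bound on the Ore-degree, even or odd. For no $n\ge d+2$ can $2d+1$ be replaced by $2d+2$: move a vertex from a smallest clique of this graph into another clique. The weaker hypothesis also admits new extremal graphs. For odd $d$, deleting a maximum matching from $K_{d+2}$ leaves a graph of Ore-degree $2d+1$ with exactly $\binom{d+1}{3}$ triangles. This graph contains every tree with $d+1$ edges, so it lies outside the scope of the results on forbidden trees.

Chase shows by averaging that some closed neighborhood $N[u]$ meets at most $\binom{d(u)+1}{3}$ triangles, and then deletes it. His induction needs $d(u)\le d$, and under our hypothesis there may be no such vertex, as in two cliques of order about $2d/3$ with one common vertex. Our main tool is a local form of his count, valid in every graph. Write $c(xy)$ for the number of triangles containing the edge $xy$, and for adjacent $u,v$ put
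\[
F(u,v)=\sum_{x\in N(v)\setminus N[u]}c(vx)-\sum_{w\in N(u)\setminus N[v]}c(uw).
\]

\begin{lemma}\label{lem:flow}
Let $p(u)$ and $\iota(u)$ be the numbers of independent sets of sizes $2$ and $3$ in $N(u)$. Then the number of triangles meeting $N[u]$ equals
\[
\binom{d(u)+1}{3}-p(u)-\iota(u)+\frac12\sum_{v\in N(u)}F(u,v).
\]
\end{lemma}

Since $F(u,v)=-F(v,u)$, summing over all $u$ recovers the identity of Chase \cite[Lemma 2]{Chase}. The local form lets us average with unequal weights. We give weight $3$ to the vertices where the uniform average is too weak, and weight $1$ to the rest.

The convexity argument of Gan, Loh, and Sudakov \cite{GLS}, with an extra step for vertices of degree above $d$, then extends Theorem \ref{thm:main} to all cliques.

\begin{theorem}\label{thm:cliques}
Let $t\ge3$. If $G$ has $n$ vertices and $\theta(G)\le 2d+1$, then the number of cliques of size $t$ in $G$ is at most $q\binom{d+1}{t}+\binom{r}{t}$.
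\end{theorem}

We close with the connection to independent sets, the setting of \cite{EG,GLS}. By complementation, Theorem \ref{thm:cliques} says that their extremal problem has the same answer if the condition ``minimum degree at least $\delta$'' is relaxed to the Ore-type condition that $d(u)+d(v)\ge2\delta-1$ for all distinct nonadjacent $u,v$.

\section{Notation}

We write $\tau(G)$ for the number of triangles in $G$, $\tau(S)$ for the number that meet a vertex set $S$, and $\tau(v)=\tau(\{v\})$. The number of edges inside $S$ is $e(S)$, and the number between disjoint sets $S,S'$ is $e(S,S')$. Put
\[
\sigma(u)=\tau(N[u])-\binom{d(u)+1}{3},\qquad b(u)=\sigma(u)+p(u)+\iota(u),
\]
so that Lemma \ref{lem:flow} reads $2b(u)=\sum_{v\in N(u)}F(u,v)$. For adjacent $u,v$, let $X_{uv}=N(v)\setminus N[u]$. When $u$ is fixed, $m_v=|X_{vu}|$ is the number of other vertices of $N(u)$ not adjacent to $v$. Thus
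\[
c(uv)=d(u)-1-m_v,\qquad |X_{uv}|=m_v+d(v)-d(u),\qquad \sum_{v\in N(u)}m_v=2p(u).
\]
Finally, $f(n)=q\binom{d+1}{3}+\binom r3$ and $x_+=\max(x,0)$.

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
The edges leaving $N[u]$ are the pairs $vx$ with $v\in N(u)$ and $x\in X_{uv}$. A triangle that meets $N[u]$ without lying inside it has exactly two such edges, so $\sum_v\sum_{x\in X_{uv}}c(vx)$ is twice the number of these triangles. Next,
\[
\sum_{v\in N(u)}\sum_{w\in X_{vu}}c(uw)=\sum_{w\in N(u)}m_w\,c(uw).
\]
As in Goodman's count \cite{Goodman}, this is twice the number of triples in $N(u)$ that span one or two edges. Exactly $p(u)+\iota(u)$ further triples in $N[u]$ fail to be triangles.
\end{proof}

We record a second expression for $F$. With $C=N(u)\cap N(v)$,
\begin{equation}\label{eq:half}
\sum_{x\in X_{uv}}c(vx)=2e(X_{uv})+e(C,X_{uv})=\tau(v)+e(X_{uv})-|C|-e(C),
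\end{equation}
and therefore
\begin{equation}\label{eq:F}
F(u,v)=\tau(v)-\tau(u)+e(X_{uv})-e(X_{vu}).
\end{equation}

For the rest of this section, fix $d$ and suppose that $G$ is a counterexample to Theorem \ref{thm:main} with the fewest vertices. Clearly $q\ge1$. Deleting vertices does not increase the Ore-degree, so
\begin{equation}\label{eq:min}
\tau(S)\ge1+f(n)-f(n-|S|)\qquad\text{for every nonempty }S\subseteq V(G).
\end{equation}
Call $v$ \emph{high} if $\alpha_v:=d(v)-d\ge1$, and call $u$ \emph{low} if $\eta_u:=d-d(u)\ge0$. The hypothesis on $\theta(G)$ says that every neighbor $u$ of a high vertex $v$ is low, with $\eta_u\ge\alpha_v-1$.

If $r=0$, then \eqref{eq:min} gives $\tau(v)>\binom d2$ for all $v$, so every vertex is high, which is impossible. Hence $r\ge1$, and \eqref{eq:min} gives $\tau(v)>\binom{r-1}{2}$. So every vertex lies in a triangle and has degree at least $r$. Put
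\[
k=d+1-r,\qquad \lambda=d-k/2 .
\]
Then $1\le k\le d$, every low $u$ has $\eta_u\le k-1$, and every high $v$ has $\alpha_v\le k$.

Our first estimate keeps the slack in Chase's inductive step; a similar computation appears in \cite[Lemma 3.2]{CGLTY}.

\begin{lemma}\label{lem:budget}
If $u$ is low, then $\sigma(u)\ge1+\lambda\eta_u(k-\eta_u)$. If $v$ is high, then $\sigma(v)\ge1-\lambda\alpha_v(k+\alpha_v)$.
\end{lemma}

\begin{proof}
As polynomials in $s$,
\begin{equation}\label{eq:poly}
\binom{d+1}{3}+\binom r3-\binom{d+1+r-s}{3}=\binom s3+\lambda(d+1-s)(s-r).
\end{equation}
The size $s$ of a closed neighborhood satisfies $r<s\le d+1+k$. By \eqref{eq:min}, it suffices to show that $f(n)-f(n-s)$ is at least the left side of \eqref{eq:poly}. They are equal if $s\le d+1+r$. Otherwise $s=d+1+r+i$ with $1\le i\le d-1$, and
\[
f(n)-f(n-s)-\binom{d+1}{3}-\binom r3=\binom{d+1}{3}-\binom{d+1-i}{3}\ge\binom{i+2}{3}=-\binom{-i}{3}.\qedhere
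\]
\end{proof}

\begin{lemma}\label{lem:near}
If $d(u)=d$ and $u$ has at most one high neighbor, then $2p(u)\ge d$. In particular, $G$ contains no $K_{d+1}$.
\end{lemma}

\begin{proof}
Let $Q=2p(u)$. Every $w\in N(u)$ has $|X_{uw}|\le m_w$, except that a high neighbor has $|X_{uw}|=m_w+1$. Take $w\in N(u)$ and $x\in X_{uw}$. A common neighbor $w'$ of $w$ and $x$ either lies in $X_{uw}\setminus\{x\}$, or lies in $N(u)\cap N(w)$ and has $|X_{uw'}|\ge1$. Hence
\[
c(wx)\le\sum_{w'\in N(u)\cap N[w]}|X_{uw'}|-1\le Q-\sum_{w'\in X_{wu}}m_{w'}\le Q-m_w .
\]
Lemma \ref{lem:flow} now gives
\[
2\sigma(u)+Q\le2b(u)\le Q+\sum_w m_w(Q-m_w)-\sum_w m_w(d-1-m_w)=Q+Q(Q-d+1).
\]
Since $\sigma(u)\ge1$, we get $Q\ge d$. A copy of $K_{d+1}$ has at most one high vertex, so any of its low vertices would contradict this.
\end{proof}

Lemma \ref{lem:budget} is weak when $\eta_u$ is close to $k$. The next lemma compensates for this.

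\begin{lemma}\label{lem:deep}
Let $u$ be low, $\delta=k-\eta_u$, $H=G-N[u]$, and $\Xi=\sum_{x\in V(H)}(d-d_H(x))_+$. Then
\[
\sigma(u)\ge1+\lambda\eta_u\delta+\frac{d-1}{6}\,(\Xi-2d\delta)_+ .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:linear}
6\tau(H)\le(d-1)\sum_{x\in V(H)}\min(d_H(x),d).
\end{equation}
In this paragraph all quantities refer to $H$. Give each vertex $x$ the charge $2\tau(x)$, and let each vertex of degree above $d$ pass one unit to each neighbor. A vertex of degree $d+\alpha>d$ ends with at most $(d+\alpha)(d-\alpha-1)\le d(d-1)$. A vertex $x$ of degree $y\le d$ that receives $j$ units ends with $y(y-1)-2p(x)+j$, where $p(x)\ge\binom j2$. This is at most $y(y-1)$ unless $j=1$ and $p(x)=0$. In that case $1\le y<d$, as there is no $K_{d+1}$, and $y(y-1)+1\le y(d-1)$. This proves \eqref{eq:linear}.

Since $H$ has $q(d+1)-\delta$ vertices, \eqref{eq:linear} gives
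\[
\tau(N[u])\ge1+f(n)-\tau(H)\ge1+\binom r3+\frac{d-1}{6}(d\delta+\Xi).
\]
On the other hand, \eqref{eq:poly} with $s=d(u)+1=r+\delta$ gives $\binom s3+\lambda\eta_u\delta\le\binom r3+\delta\binom d2$. Subtracting proves the lemma when $\Xi\ge2d\delta$, and otherwise it follows from Lemma \ref{lem:budget}.
\end{proof}

We will have the low vertices pay for their high neighbors. For low $u$, define
\[
\Pi(u)=\sum_{v\in N(u),\ v\text{ high}}\left(\frac{\lambda\alpha_v(k+\alpha_v)}{d+\alpha_v}-\frac{|X_{uv}|}{2}\right).
\]
Let $Z$ be the set of high vertices. Since $2p(v)=\sum_{u\in N(v)}|X_{uv}|$, Lemma \ref{lem:budget} gives
\begin{equation}\label{eq:high}
\sum_{v\in Z}b(v)\ge|Z|-\sum_{u\notin Z}\Pi(u).
\end{equation}
Vertices of degree less than $d$ can always afford their share.

\begin{lemma}\label{lem:pay}
If $\eta_u\ge1$ and $u$ has $j$ high neighbors, then $\Pi(u)\le\sigma(u)+\binom{j+1}{3}$.
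\end{lemma}

\begin{proof}
We may assume $j\ge1$. Write $\eta=\eta_u$ and $\delta=k-\eta\ge1$. Let $J$ be the set of high neighbors of $u$, and let $\alpha=\max_{v\in J}\alpha_v$. Then $\alpha\le\eta+1\le k$, so $d/2\le\lambda\le d-\alpha/2$. As $u$ lies in a triangle, it has a low neighbor, so $j\le d-\eta-1$. Put
\[
g=j+\alpha-1,\quad h=g+\eta,\quad \zeta=\frac{\lambda}{d+\alpha},\quad A=\eta(d+\alpha)-\alpha j,\quad R=1+\binom{j+1}{3}+\frac{jh}{2},
\]
and define $B$ and $\xi\in(0,1]$ by $B=\sum_{v\in J}(\alpha_v+\eta)=\xi j(\alpha+\eta)$.

Since $J$ is independent, $|X_{uv}|\ge\alpha_v+\eta+j-1$ for $v\in J$. Thus
\[
\sum_{v\in J}|X_{uv}|\ge B+j(j-1)\ge\xi jh,\qquad
\Pi(u)\le\zeta\alpha(B+j\delta)-\frac{B+j(j-1)}{2}.
\]
For $v\in J$, each vertex of $X_{uv}$ has degree at most $d-\alpha_v+1$ in $G$, and it loses all its edges to $J$ when $N[u]$ is deleted. So $\Xi\ge\xi jh+(\alpha-1)h\ge\xi gh$ in Lemma \ref{lem:deep}. Consequently $\sigma(u)+\binom{j+1}{3}-\Pi(u)$ is at least
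\[
\Lambda:=\zeta A\delta+\frac{d-1}{6}(\xi gh-2d\delta)_+ +1+\binom{j+1}{3}+\frac{B+j(j-1)}{2}-\zeta\alpha B ,
\]
and it remains to check that $\Lambda\ge0$.

\medskip\noindent\emph{Case 1: $A<0$.} Then $\alpha=\eta+1$ and $h=j+2\eta$. With $y=d-j\ge\eta+1$ we have
\[
0<-A=j-\eta(y+\eta+1)\le j-2\eta^2-y .
\]
The first inequality gives $j\ge2\eta(\eta+1)+1$, and hence $j^2-1\ge6(\eta+1)^2$. Also $\zeta\delta\le\lambda k/d\le d/2=(j+y)/2$, so $\zeta A\delta\ge-j(j-2\eta^2)/2$. Since $\zeta\alpha\ge d/(d+2)\ge1/2$, the sum of the last two terms of $\Lambda$ is smallest when $B=j(\alpha+\eta)$. Using $\zeta\le1$, we obtain
\[
\Lambda\ge\binom{j+1}{3}-\frac{j(j-2\eta^2)}{2}+\frac{j(j+2\eta)}{2}-j(\eta+1)(2\eta+1)=j\left(\frac{j^2-1}{6}-(\eta+1)^2\right)\ge0 .
\]

\noindent\emph{Case 2: $\alpha=2$ and $j=1$.} Here $A>0$ and $\delta\ge1$, so $\Lambda\ge\zeta(\eta d-6)+5/2$. This is positive if $d\ge4$. Otherwise $d=3$ and $\zeta\le2/5$, and it is again positive.

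\medskip\noindent\emph{Case 3: $A\ge0$ and $(\alpha,j)\ne(2,1)$.} Let $\omega=\min\bigl(\frac{d-1}{6},\frac{\zeta A}{2d}\bigr)$. The first two terms of $\Lambda$ add up to at least $\omega\xi gh$, so it suffices to prove
\begin{equation}\label{eq:goal}
\omega gh+R\ge\zeta\alpha j(\alpha+\eta).
\end{equation}
Suppose that $\omega=(d-1)/6$. Since $(d+\alpha)^2-6\alpha(d-\alpha/2)=(d-2\alpha)^2$, we have $\zeta\alpha\le(d+\alpha)/6$. Since $j\le d-1$, we have $(d-1)g+3j\ge j(d+\alpha)$. Thus $\omega g+j/2\ge\zeta\alpha j$, and \eqref{eq:goal} follows from $h\ge\alpha+\eta$.

Now suppose that $\omega=\zeta A/(2d)$. As $1/\zeta\ge1+3\alpha/(2d)$, it suffices to prove
\[
E:=\frac{Agh}{2d}+\Bigl(1+\frac{3\alpha}{2d}\Bigr)R-\alpha j(\alpha+\eta)\ge0 .
\]
If $\alpha=1$, then $Ag\ge\eta(d+1-j)j\ge\eta d$, so $E\ge(\eta+j)^2/2-j(1+\eta)\ge0$.

Let $a=\alpha-1\ge1$, and regard $E$ as a function of a real variable $\eta\ge a$, with $d\ge g=j+a$ fixed. For all such $\eta$,
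\[
Ag/d\ge ag-\alpha(j-a)g/d\ge ag-\alpha(j-a)_+\ge-j .
\]
Hence $\partial E/\partial\eta\ge gh/2-\alpha j\ge(j+a)(j+2a)/2-(a+1)j\ge0$, and we may take $\eta=a$. Now $E$ is an affine function of $1/d\in[0,1/g]$, so we need only check the two endpoints.

At $1/d=0$ its value is
\[
\Bigl[a^3-\Bigl(\frac{a^2}{2}+2a\Bigr)j+\frac{a+1}{2}j^2\Bigr]+\Bigl[\binom{j+1}{3}-j+1\Bigr].
\]
The second bracket is nonnegative for integers $j\ge1$. The first is a quadratic in $j$ with discriminant $a^2(4-7a^2/4)$, so it is positive for $a\ge2$. For $a=1$ it equals $(j-2)(j-\frac12)$, and then $j\ge2$.

At $1/d=1/g$ the value is
\[
2a^3+a^2+1+\binom{j+1}{3}-\Bigl(a^2+\frac{5a}{2}+1\Bigr)j+\frac{3(a+1)R}{2g}.
\]
We have $R/g\ge(2j+1)/3$, because $6R-2g(2j+1)=j^3-j^2-3j+6+2a(j-1)\ge0$. So the value is at least
\[
2a^3+a^2+\frac{a+3}{2}+\frac{j^3}{6}-\mu j,\qquad\text{where }\mu=a^2+\frac{3a}{2}+\frac16 .
\]
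Minimizing over real $j\ge0$ gives $j^3/6-\mu j\ge-\frac23\mu\sqrt{2\mu}\ge-(a+\frac23)\mu$. This leaves $a^3-\frac76a^2-\frac23a+\frac{25}{18}$, which is positive for every integer $a\ge1$.
\end{proof}

The remaining difficulty comes from edges whose ends have degrees $d$ and $d+1$, and here we use weights. For low $u$, let
\[
\Gamma(u)=\sum_{v\in N(u),\ d(v)=d+1}c(uv),\qquad
\rho(u)=d(d-1)-2\tau(u)=2p(u)+\eta_u(2d-\eta_u-1).
\]
Let $U$ be the set of low vertices $u$ with $\Gamma(u)>\rho(u)$, and for $u\in U$ put $\Phi(u)=\sum_{v\in N(u)\setminus U}F(u,v)$.

\begin{lemma}\label{lem:out}
Let $u\in U$ have $j$ high neighbors, and let $\eta=\eta_u$. Then
\[
\Phi(u)\le j\rho(u)-(j-1+\eta)\Gamma(u)+2\eta\,p(u)+d\binom{\eta}{2}+3\iota(u)-3\binom j3 .
\]
\end{lemma}

\begin{proof}
First let $v$ be a high neighbor of $u$. Write $a=\alpha_v-1$, $X=X_{uv}$, $C=N(u)\cap N(v)$, $c=|C|$, and $x=m_v+\eta+1=d-c$, so that $|X|=x+a$. Each $w\in C$ has degree at most $d-a$, so $|X_{uw}|\le m_w+\eta-a$ and
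\[
z_{vw}:=m_w+\eta-|N(w)\cap X|\ge a .
\]
Let $z_v=\sum_{w\in C}z_{vw}$. By \eqref{eq:half},
\begin{align*}
F(u,v)&=2e(X)+\sum_{w\in C}(m_w+\eta-z_{vw})-\sum_{w\in X_{vu}}(d-\eta-1-m_w)\\
&=2e(X)+2p(u)+\eta c-m_v(d-\eta)-z_v\\
&=\rho(u)+2e(X)-(x-1)d-z_v .
\end{align*}
If $a=0$, then $2e(X)\le x(x-1)$, and so
\begin{equation}\label{eq:one}
F(u,v)\le\rho(u)-(m_v+\eta)\,c(uv)-z_v\qquad\text{when }d(v)=d+1 .
\end{equation}
If $a\ge1$, we claim that $2e(X)\le(x-1)d+ac$. For $c\ge2a$ this follows from
\[
2e(X)\le(x+a)(x+a-1)\le x(x-1)+2a(x+a-1)\le x(x-1)+c(x+a-1).
\]
For $c<2a$, note that each vertex of $X$ has at most $d-a-1$ neighbors other than $v$, so
\[
2e(X)\le(x+a)(d-a-1)=(x-1)d+ac+c-a(a+1),
\]
and $c<a(a+1)$. This proves the claim. As $z_v\ge ac$, we get
\begin{equation}\label{eq:two}
F(u,v)\le\rho(u)\qquad\text{when }d(v)\ge d+2 .
\end{equation}

Now let $w\notin U$ be a low neighbor of $u$, and let $J_1$ be the set of neighbors of $u$ of degree $d+1$. The definition of $U$ gives $2\tau(w)-2\tau(u)\le\Gamma(u)-\Gamma(w)$. Suppose that $v\in J_1$ is adjacent to $w$. The common neighbors of $v$ and $w$ include $u$, at least $c(uv)-1-m_w$ vertices of $N(u)$, and all of $N(w)\cap X_{uv}$. Hence $c(uv)-c(wv)\le z_{vw}$. Also $e(X_{uw})\le\binom{m_w+\eta}{2}$ and $e(X_{wu})=\binom{m_w}{2}-\nu_w$, where $\nu_w$ counts the independent triples of $N(u)$ that contain $w$. By \eqref{eq:F},
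\[
F(u,w)\le\frac12\sum_{v\in J_1\setminus N(w)}c(uv)+\frac12\sum_{v\in J_1\cap N(w)}z_{vw}+\eta m_w+\binom\eta2+\nu_w .
\]
The right side is nonnegative for every low neighbor $w$ of $u$, so we may sum it over all of them. Each $v\in J_1$ is nonadjacent to exactly $m_v-j+1$ of them, and $\binom j3$ of the independent triples in $N(u)$ contain none of them. The low neighbors therefore contribute at most
\[
\frac12\sum_{v\in J_1}\bigl((m_v-j+1)\,c(uv)+z_v\bigr)+2\eta\,p(u)+d\binom\eta2+3\iota(u)-3\binom j3
\]
to $\Phi(u)$. By \eqref{eq:one} and \eqref{eq:two}, the high neighbors contribute at most
\[
j\rho(u)-(j-1+\eta)\Gamma(u)-\sum_{v\in J_1}\bigl((m_v-j+1)\,c(uv)+z_v\bigr).
\]
The sum over $J_1$ is nonnegative, so adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:flow} and the antisymmetry of $F$, we have $\sum_{u\in V(G)}b(u)=0$ and $\sum_{u\in U}\bigl(2b(u)-\Phi(u)\bigr)=0$. Adding these identities and using \eqref{eq:high},
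\begin{equation}\label{eq:final}
0\ge|Z|+\sum_{u\notin Z\cup U}\bigl(b(u)-\Pi(u)\bigr)+\sum_{u\in U}\bigl(3b(u)-\Phi(u)-\Pi(u)\bigr).
\end{equation}
Low vertices have $b(u)\ge\sigma(u)\ge1$, so the first identity also shows that $Z\ne\emptyset$. We reach a contradiction by showing that every summand in \eqref{eq:final} is nonnegative. Let $u$ be low with $j$ high neighbors, and let $\eta=\eta_u$. Note that $p(u)\ge\binom j2$ and $\iota(u)\ge\binom j3$.

Suppose that $\eta\ge1$. If $u\notin U$, then $b(u)\ge\sigma(u)+\binom{j+1}{3}\ge\Pi(u)$ by Lemma \ref{lem:pay}. If $u\in U$, then $\Gamma(u)>\rho(u)$, so the first four terms of the bound in Lemma \ref{lem:out} add up to at most
\[
(1-\eta)\rho(u)+2\eta\,p(u)+d\binom\eta2=2p(u)-\eta(\eta-1)\Bigl(\frac{3d}{2}-\eta-1\Bigr)\le2p(u).
\]
Hence $3b(u)-\Phi(u)\ge3\sigma(u)+p(u)+3\binom j3\ge\Pi(u)$, again by Lemma \ref{lem:pay}.

Suppose that $\eta=0$. Then each high neighbor $v$ has degree $d+1$, and $|X_{uv}|=d-c(uv)$. Since $2\lambda(k+1)=(2d-k)(k+1)\le d(d+1)$, we get $\Pi(u)\le\Gamma(u)/2$. If $u\notin U$, then $\Pi(u)\le\rho(u)/2=p(u)\le b(u)$. If $u\in U$, then $2p(u)<\Gamma(u)\le j(d-1)$, so $j\ge2$ by Lemma \ref{lem:near}. Lemma \ref{lem:out} now gives
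\[
3b(u)-\Phi(u)-\Pi(u)\ge3\sigma(u)+\Bigl(j-\frac32\Bigr)\bigl(\Gamma(u)-2p(u)\bigr)>0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:cliques}}

We use the Kruskal--Katona theorem \cite{Katona,Kruskal} in the following form: for $s\ge3$ and $0\le y\le i$, a graph with $\binom i2+y$ edges has at most $\binom is+\binom{y}{s-1}$ cliques of size $s$.

\begin{proof}[Proof of Theorem \ref{thm:cliques}]
We induct on $t$, for all $d$ at once, and then on $n$. The case $t=3$ is Theorem \ref{thm:main}. As $G$ contains no $K_{d+2}$, we may assume $4\le t\le d+1$. It is convenient to write $n=q(d+1)+r$ with $1\le r\le d+1$, which does not change the bound. Let $\kappa(v)$ be the number of cliques of size $t$ that contain $v$.

We claim that $\kappa(v)\le\binom{d}{t-1}$ for all $v$. This is clear if $d(v)\le d$. If $d(v)=d+\alpha>d$, then the graph induced by $N(v)$ has maximum degree at most $d-\alpha$. For $\alpha=1$, the claim follows by applying the theorem to this graph, with $t-1$ and $d-1$ in place of $t$ and $d$. For $\alpha\ge2$,
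\[
(t-1)\kappa(v)\le(d+\alpha)\binom{d-\alpha}{t-2}\le(d+2)\binom{d-2}{t-2}\le d\binom{d-1}{t-2}=(t-1)\binom{d}{t-1},
\]
where the last inequality holds because $(d+2)(d-t+1)\le d(d-1)$.

If some $v$ has $\kappa(v)\le\binom{r-1}{t-1}$, we delete it and apply induction on $n$. So assume that there is no such vertex. By the claim, $r\le d$. Let $\psi$ be the piecewise linear function through the points $\bigl(\binom i2,\binom{i}{t-1}\bigr)$, $i\ge1$. Its slopes are $\frac1i\binom{i}{t-2}$, so it is nondecreasing and convex. The Kruskal--Katona theorem, applied in $N(v)$, gives $\kappa(v)\le\psi(\tau(v))$. In particular $\tau(v)>\binom{r-1}{2}$ for all $v$.

Let $\ell$ be the affine function that agrees with $\psi$ at $\binom{r-1}{2}$ and $\binom d2$; it is nondecreasing. Then $\kappa(v)\le\ell(\tau(v))$, by convexity if $\tau(v)\le\binom d2$ and by the claim otherwise. Theorem \ref{thm:main} says that $\sum_v\tau(v)\le q(d+1)\binom d2+r\binom{r-1}{2}$. Therefore
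\[
\sum_v\kappa(v)\le q(d+1)\binom{d}{t-1}+r\binom{r-1}{t-1}=t\left(q\binom{d+1}{t}+\binom rt\right),
\]
and the left side counts each clique of size $t$ exactly $t$ times.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CC} D. Chakraborti and D. Q. Chen, Many cliques with few edges and bounded maximum degree, \emph{J. Combin. Theory Ser. B} 151 (2021), 1--20.

\bibitem{CD} T.-W. Chao and Z. Dong, A simple proof of the Gan--Loh--Sudakov conjecture, arXiv:2201.05181.

\bibitem{CDSY} T.-W. Chao, Z. Dong, Z. Shen, and N. Yang, Many cliques with small degree powers, arXiv:2410.04744.

\bibitem{Chase} Z. Chase, The maximum number of triangles in a graph of given maximum degree, \emph{Advances in Combinatorics} 2020:10.

\bibitem{CGLTY} Y.-H. Chen, S.-C. Gong, C. Lu, Z. Tu, and L.-T. Yuan, The maximum number of triangles in regular graphs, arXiv:2610.39461.

\bibitem{CT} K. Cheng and Y. Tang, On the large-clique version of the Erd\H{o}s--S\'os theorem, arXiv:2609.29667.

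\bibitem{CR} J. Cutler and A. J. Radcliffe, The maximum number of complete subgraphs of fixed size in a graph with given maximum degree, \emph{J. Graph Theory} 84 (2017), 134--145.

\bibitem{EG} J. Engbers and D. Galvin, Counting independent sets of a fixed size in graphs with a given minimum degree, \emph{J. Graph Theory} 76 (2014), 149--168.

\bibitem{GLS} W. Gan, P.-S. Loh, and B. Sudakov, Maximizing the number of independent sets of a fixed size, \emph{Combin. Probab. Comput.} 24 (2015), 521--527.

\bibitem{Gerbner} D. Gerbner, Generalized Tur\'an problems for double stars, \emph{Discrete Math.} 346 (2023).

\bibitem{Goodman} A. W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.

\bibitem{Katona} G. O. H. Katona, A theorem of finite sets, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 187--207.

\bibitem{KK} H. A. Kierstead and A. V. Kostochka, An Ore-type theorem on equitable coloring, \emph{J. Combin. Theory Ser. B} 98 (2008), 226--234.

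\bibitem{Kruskal} J. B. Kruskal, The number of simplices in a complex, in \emph{Mathematical Optimization Techniques}, Univ. of California Press, 1963, 251--278.

\bibitem{ZP} X. Zhao and Y. Peng, Exact clique counts in graphs with a forbidden tree, arXiv:2608.25746.

\bibitem{ZY} J. Zhou and X. Yuan, Counting large cliques in graphs with a forbidden tree, arXiv:2607.23960.

\end{thebibliography}

\end{document}
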